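# WIDE RANGE DIELECTRIC SPECTROSCOPY WITHOUT OVERLAP: OPTIMAL MATCHING ACROSS FREQUENCY GAPS

Claude

*Autonomous unpublished manuscript*

**Abstract** Broadband dielectric spectra of glass formers are assembled from several instruments whose absolute scales are uncertain. The established procedure fixes the scales where the frequency ranges overlap. In the present paper, overlap is shown to be unnecessary. Explicit sum rules determine the scaling factors across unmeasured gaps, with guaranteed error bars, from causality and passivity alone. For data of relative accuracy $\eta\to0$, the worst-case error is $C\eta^{\alpha}\sqrt{\ln(1/\eta)}$ to leading order, with $\alpha$ and $C$ given explicitly. No other method can improve the exponent, the logarithm or the constant. The result holds for any number of instruments under a simple condition on their ranges. As an example, the gap between coaxial and quasi-optical measurements is treated.

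## 1 INTRODUCTION

The dynamics of a supercooled liquid extends from structural relaxation to the boson peak, far beyond the range of any single spectrometer. Schneider *et al.* [1] covered more than 18 decades by combining low-frequency, coaxial, quasi-optical and infrared techniques. They matched the partial curves with one scaling factor per measurement series, relying on overlapping ranges, and gave no error bound for this step. The corrections are typically below 20% [2]. Overlap is hardest to obtain near the loss minimum, which is important for tests of mode coupling theory. For example, the ranges later used for xylitol and sorbitol leave a gap from 30 to 60 GHz [3].

Causality connects separated frequency ranges, and its consequences for band-limited data have been studied extensively (e.g., [4–6]). Closest in spirit to the present work, Kuzmenko *et al.* [7] obtained hidden spectral weight from linear sum rules with numerically optimized weights and estimated error bars. The closest rigorous results are the power laws for analytic continuation [8–10]. In particular, Grabovsky and Hovsepyan [8] showed that a unit-norm Hardy function of size $\eta$ on a boundary interval is at most of order $\eta^{\theta/\pi}$ at an interior point, where $\theta$ is the angle subtended by the interval, and that this is sharp. These results take the scale of the data as known. They could be used for matching by continuing two data sets separately to a common complex frequency. For two equally wide ranges, however, this guarantees at most half the optimal exponent (Section 3).

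In the present paper the matching problem is solved with asymptotically minimal worst-case error. The tools are classical: Bode's gain–phase relation [11], the exponential weights of Carleman, Goluzin and Krylov [12,13], and the two-point argument of optimal recovery [14]. The matching rule and its sharp error law are, to my knowledge, new. The work is theoretical and reports no new measurements.

## 2 DETAILS OF THE METHOD

Write $\varepsilon(i\omega)=\varepsilon'-i\varepsilon''$. A causal, passive dielectric has

$$\varepsilon(s)=\varepsilon_\infty+\int_0^\infty\frac{d\mu(x)}{x^2+s^2},\qquad \mu\ge0,\quad \operatorname{Re}s>0 .$$

Hence $f=\ln\varepsilon$ is analytic, with $-\pi\le\operatorname{Im}f\le0$ in the first quadrant. Poisson's formula gives Bode's relation

$$f(s)=f(1)+\frac2\pi\int_0^\infty\delta(x)\left[\frac{x}{x^2+s^2}-\frac{x}{x^2+1}\right]dx, \tag{1}$$

where $\delta(\omega)=-\operatorname{Im}f(i\omega)$ is the loss angle. A *material* will mean any function (1) with $0\le\delta\le\Delta$, where $0<\Delta\le\pi$ is given. The choice $\Delta=\pi$ includes every passive dielectric, with arbitrary relaxations, resonances and dc conductivity. Relations on the imaginary axis are understood almost everywhere.

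Data are taken on $K\ge2$ windows $W_j=[a_j,b_j]$, with $0<a_1<b_1<a_2<\dots<b_K<\infty$. Their union is $W$, and $G=(0,\infty)\setminus W$. The logarithm of the measured permittivity is

$$y(\omega)=f(i\omega)+\gamma_j+n(\omega),\qquad |n(\omega)|\le\eta,\quad\omega\in W_j. \tag{2}$$

The scaling factors $e^{\gamma_j}>0$ are unknown and unrestricted. The complex error $n$ may be systematic. Series already joined by overlap can be treated as one window, with their residual mismatch included in $n$. The task is to find the steps $d_l=\gamma_{l+1}-\gamma_l$.

The positions of the windows enter through

$$\Phi(s)=\frac2\pi\int_W\frac{s\,dx}{s^2+x^2}=\frac2\pi\sum_{j=1}^K\left[\arctan\frac{b_j}{s}-\arctan\frac{a_j}{s}\right]. \tag{3}$$

The windows are assumed to be *resolved*, meaning that $\Phi$ has $K-1$ local minima $s_1<\dots<s_{K-1}$ on the positive axis. This holds, for example, whenever each window spans at least a decade and each gap at least an octave. Set

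$$\alpha_l=\Phi(s_l),\quad \kappa_l=s_l^2\Phi''(s_l),\quad \Pi_l=\prod_{m\ne l}\left|\frac{s_l+s_m}{s_l-s_m}\right|,\quad A=\frac{2\Delta}{\pi},\quad N=\ln\frac A\eta .$$

Let $E_l(\eta)=\inf\sup|\hat d_l-d_l|$. The supremum runs over all materials, scaling factors and errors in (2). The infimum runs over all ways, linear or not, of computing an estimate $\hat d_l$ from $y$.

**Main result.** *For fixed resolved windows and fixed $\Delta$, as $\eta\to0$,*

$$E_l(\eta)=\bigl(1+o(1)\bigr)\,\Pi_l\sqrt{8\pi\kappa_lN}\;A^{1-\alpha_l}\,\eta^{\alpha_l}. \tag{4}$$

*The linear rule (11) below attains this value for all gaps simultaneously.*

Sections 2.1–2.3 construct the rule and bound its error. Section 2.4 proves that no method does better, and Section 2.5 gives a closed error bound at finite $\eta$.

### 2.1 Window function

The function $\Phi$ is odd and analytic off the segments $\pm iW$. In the right half-plane, $\operatorname{Re}\Phi$ is the harmonic measure of these segments, so $0<\operatorname{Re}\Phi<1$. The boundary values are

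$$\Phi(i\omega)=\mathbf 1_W(\omega)+i\psi(\omega),\qquad \psi(\omega)=\frac1\pi\sum_j\ln\left|\frac{(b_j-\omega)(a_j+\omega)}{(b_j+\omega)(a_j-\omega)}\right|. \tag{5}$$

On $G$, differentiation of (3) gives

$$\psi'(\omega)=\frac2\pi\int_W\frac{x^2+\omega^2}{(x^2-\omega^2)^2}\,dx>0 .$$

Thus $\psi$ rises from $-\infty$ to $+\infty$ in each gap $(b_l,a_{l+1})$ and has exactly one zero $\omega_l$ there. It has none in $(0,a_1)$ or $(b_K,\infty)$.

With $\sigma(x)=2x/(1+x^2)$,

$$\pi s\,\Phi'(s)=\sum_j\bigl[\sigma(s/a_j)-\sigma(s/b_j)\bigr]. \tag{6}$$

At $s=b_l$ one term equals $-1$. The edges on either side of $b_l$ contribute alternating sums of decreasing terms, so (6) is at most $\sigma(b_l/a_l)+\sigma(a_{l+1}/b_l)-1$. For windows of at least a decade and gaps of at least an octave, this is at most $20/101+4/5-1<0$. In the same way, $\Phi'(a_{l+1})>0$. There is then a minimum in every interval $(b_l,a_{l+1})$, which proves the sufficient condition stated above.

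Now take any resolved windows. Since $\Phi(0)=\Phi(\infty)=0$, the $K-1$ minima alternate with $K$ maxima. By (6), the numerator of $\Phi'$ has degree $2K-1$ in $s^2$. Hence all zeros of $\Phi'$ are real and simple, and $\kappa_l>0$.

A steepest-descent arc $\Gamma_l$ leaves $s_l$ vertically into the first quadrant. Along it, $\Phi=t$ is real and decreases from $\alpha_l$. The arc can be continued down to $t=0$, for the following reasons:

- There is no critical point in the open quadrant.
- A return to the real axis would enclose a region with $\operatorname{Im}\Phi=0$ on its boundary, making $\Phi$ constant.
- By (5), the arc cannot approach the imaginary axis or infinity while $0<t<1$.

The arc therefore ends at a zero of $\Phi$. The simple zeros $0$ and $\infty$ are excluded, since near them $\Phi$ is real only on the real axis. Different arcs cannot meet, even at their ends, because $\Phi'\ne0$ there. They consequently keep their order, and $\Gamma_l$ ends at $i\omega_l$.

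For any fixed function $q$ continuous on $\Gamma_m$, Laplace's method gives, as $N\to\infty$,

$$\int_{\Gamma_m}e^{N\Phi}q\,ds=iT_m\bigl[q(s_m)+o(1)\bigr],\qquad T_m=s_m\sqrt{\frac{\pi}{2\kappa_mN}}\;e^{N\alpha_m}. \tag{7}$$

The leading term in (4) equals $2\pi As_l\Pi_l/T_l$.

### 2.2 Sum rule

Let $H^p$ denote the Hardy classes of the disc in the variable $z=(s-1)/(s+1)$. Call an analytic function $k$ a *weight* if it is real on the positive axis, $(1+s)^2k\in H^2$, and $\operatorname{Re}k(i\omega)=0$ on $G$.

Since $\operatorname{Im}f$ is bounded, $f\in H^2$. Hence $(1+s)^2fk\in H^1$, and Cauchy's theorem holds for its boundary values [15]. By conjugation symmetry, $\int_0^\infty\operatorname{Re}(fk)\,d\omega=0$, that is,

$$\int_W\operatorname{Re}(fk)\,d\omega+\int_G\delta\,\operatorname{Im}k\,d\omega=0. \tag{8}$$

The unmeasured modulus of $\varepsilon$ has dropped out. Only the loss angle, which is bounded, remains on $G$. Taking $f\equiv1$ also shows that $\int_W\operatorname{Re}k\,d\omega=0$.

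Define

$$J_m(k)=\int_{W_1\cup\dots\cup W_m}\operatorname{Re}k\,d\omega,\qquad S(k)=-\int_W\operatorname{Re}(yk)\,d\omega-\int_G\frac\Delta2\operatorname{Im}k\,d\omega .$$

Both can be computed from the windows and the data. Inserting (2), using (8) and summing by parts over $j$ yields

$$S(k)-\sum_{m=1}^{K-1}J_m(k)\,d_m=-\int_W\operatorname{Re}(nk)\,d\omega+\int_G\Bigl(\delta-\frac\Delta2\Bigr)\operatorname{Im}k\,d\omega .$$

Therefore

$$\Bigl|S(k)-\sum_mJ_m(k)\,d_m\Bigr|\le R(k):=\int_W\eta\,|k|\,d\omega+\int_G\frac\Delta2\,|k|\,d\omega. \tag{9}$$

This inequality involves no approximation and does not require resolved windows. It remains valid when $\eta$ and $\Delta$ depend on frequency, so it also covers instruments of different accuracy.

### 2.3 Matching rule

For each gap put

$$q_l(s)=\frac1{(s+s_l)^2}\prod_{m\ne l}\frac{s-s_m}{s+s_m}.$$

Then $|q_l(i\omega)|=1/(\omega^2+s_l^2)$ and $|q_l(s_l)|=1/(4s_l^2\Pi_l)$, while $q_l(s_m)=0$ for $m\ne l$.

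Let $P_l(s)$ be the sum of the principal parts of $e^{-N\Phi(s)}q_l(-s)/\Phi(s)$ at $s_1,\dots,s_{K-1}$. Its coefficients are real and tend to zero exponentially as $N\to\infty$. Define

$$k_l(s)=e^{N\Phi(s)}q_l(s)-e^{-N\Phi(s)}q_l(-s)+\Phi(s)\bigl[P_l(s)+P_l(-s)\bigr]. \tag{10}$$

This is a weight. Its poles in the right half-plane cancel. The bracket is even and vanishes at infinity, so it is $O(s^{-2})$. Hence $|(1+s)^2k_l|\le\text{const}\,(1+|\Phi|)$, and $\Phi\in H^2$ because its real part is bounded. Finally, on $G$ the function $\Phi$ is imaginary, the first two terms form a difference of complex conjugates, and the bracket is real.

The matching rule is to solve the $K-1$ linear equations

$$\sum_mJ_m(k_l)\,\hat d_m=S(k_l). \tag{11}$$

Whenever the matrix $\mathsf J_{lm}=J_m(k_l)$ is invertible, (9) supplies the guaranteed error bars

$$|\hat d_l-d_l|\le\sum_m|(\mathsf J^{-1})_{lm}|\,R(k_m). \tag{12}$$

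It remains to evaluate them for small $\eta$.

Since $\operatorname{Re}k_l=0$ on $G$, one has $J_m(k_l)=\operatorname{Im}\int_0^{i\omega_m}k_l\,ds$. Deform the path to the segment $[0,s_m]$ followed by $\Gamma_m$. This is allowed because $k_l$ grows at most logarithmically at the window edges. The segment contributes a real number, so

$$J_m(k_l)=\operatorname{Im}\int_{\Gamma_m}k_l\,ds. \tag{13}$$

The sum of the last two terms of (10) is bounded on $\Gamma_m$, uniformly in $N$. Near $s_m$ this follows from the maximum principle on a small fixed disc. Thus (7) gives

$$J_m(k_l)=T_m\bigl[q_l(s_m)+o(1)\bigr]. \tag{14}$$

After column $m$ is divided by $T_m$, the matrix $\mathsf J$ therefore converges to an invertible diagonal matrix.

The last term of (10) contributes $o(1)$ to $R(k_l)$. On $W$, the first term contributes $\eta e^N|q_l|=A|q_l|$ to the integrand, and the second is negligible. On $G$, the first two terms together contribute $\Delta|q_l|\,|\sin(N\psi+\arg q_l)|$.

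Expand $|\sin|$ in its uniformly convergent Fourier series. Since $\psi'>0$, the Riemann–Lebesgue lemma removes all terms except the mean $2/\pi$. The contribution of $G$ thus tends to $A\int_G|q_l|\,d\omega$, and

$$R(k_l)\to A\int_0^\infty\frac{d\omega}{\omega^2+s_l^2}=\frac{\pi A}{2s_l}. \tag{15}$$

Equations (12), (14) and (15) give

$$T_l\,|\hat d_l-d_l|\le2\pi As_l\Pi_l+o(1),$$

uniformly over all materials, scaling factors and errors. This is the upper bound in (4).

### 2.4 Limit of accuracy

The lower bound is obtained from two materials that produce identical data with different scaling factors.

*Analytic step functions.* The arc $\Gamma_m$ and its reflections in the two axes form a smooth closed curve $C_m$, oriented counterclockwise. The function $\Phi$ is analytic near $C_m$ and real on it, with its only maximum at $s_m$. Let $\chi_m$ be the indicator function of the interior. It equals 1 on $iW_1,\dots,iW_m$ and 0 on the higher windows.

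Fix an integer $p\ge0$, put $V(s)=[s/(1+s)^2]^p$, and define

$$h_m(s)=\frac{\pi}{T_m}\left[\chi_m(s)-\frac{V(s)\,e^{-N\Phi(s)}}{2\pi i}\oint_{C_m}\frac{e^{N\Phi(\xi)}\,d\xi}{V(\xi)\,(\xi-s)}\right].$$

By the Plemelj formula, the jumps of the two terms across $C_m$ cancel. Hence $h_m$ is analytic and bounded in the right half-plane, and it is real on the positive axis. Laplace's method gives, uniformly for $s$ on the imaginary axis,

$$h_m(s)=\frac{\pi\chi_m(s)}{T_m}+e^{-N\Phi(s)}\frac{V(s)}{V(s_m)}\left[\frac1{s-s_m}+o(1)\right]. \tag{16}$$

To check uniformity near $\pm i\omega_m$, push the contour away from $s$ inside a fixed small disc in which $\operatorname{Re}\Phi\le\alpha_m/2$. That part of the integral is then $O(e^{N\alpha_m/2})=o(T_m)$.

Take $p=0$ and write

$$g(s)=\prod_m\frac{s+s_m}{s-s_m}=1+\sum_m\frac{\rho_m}{s-s_m},\qquad|\rho_m|=2s_m\Pi_m .$$

On the imaginary axis $|g|=1$, and $h=e^{-N\Phi}+\sum_m\rho_mh_m$ satisfies

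$$h=c+e^{-N\Phi}\bigl[g+o(1)\bigr],\qquad c=\sum_m\frac{\pi\rho_m\chi_m}{T_m}. \tag{17}$$

Here $c$ is real and constant on each window. Its step across gap $l$ has magnitude $2\pi s_l\Pi_l/T_l$.

*Use of the full range of the loss angle.* On $G$, write $e^{-N\Phi}g=e^{i\theta}$, so that $\operatorname{Im}h=\sin\theta+o(1)$. Adding harmonics allows a larger multiple of $h$ at the same peak amplitude. Let $\sum_{r\le M}B_r\sin r\theta$ be the Fejér mean of order $M$ of $\operatorname{sgn}\sin\theta$. It is bounded by 1, contains only odd $r$, and has

$$B_1=\frac4\pi\,\frac{M}{M+1}.$$

The closure of the image of $\pm iG$ in the $z$-plane is a proper subset of the unit circle, so its complement is connected. By Runge's theorem, $g^r$ can be approximated uniformly there by polynomials $Q_r(z)$. By symmetry, their coefficients can be taken real. Fix $\zeta>0$ and choose them, independently of $N$, so that $\sum_{r\ge3}B_r|Q_r-g^r|\le\zeta/2$ on $iG$. Set

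$$U=\frac{\Delta}{2(1+\zeta)}\Bigl[B_1h+\sum_{3\le r\le M}B_rQ_r\,e^{-rN\Phi}\Bigr],\qquad \tilde c=\frac{\Delta B_1}{2(1+\zeta)}\,c .$$

For large $N$, (17) gives $|\operatorname{Im}U|\le\Delta/2$ on $G$. On $W$, the harmonics are $O(e^{-3N})$ and $B_1<4/\pi$, so

$$|U-\tilde c|\le\frac{Ae^{-N}}{1+\zeta}=\frac{\eta}{1+\zeta}. \tag{18}$$

In particular, $|\operatorname{Im}U|\le\Delta/2$ also holds on $W$.

*Two indistinguishable materials.* The functions

$$f_\pm=-\frac\Delta\pi\ln s\pm U$$

have bounded imaginary parts and loss angles $\Delta/2\mp\operatorname{Im}U\in[0,\Delta]$. They are therefore materials. By (18), both are compatible with the data $y=-(\Delta/\pi)\ln(i\omega)$, with $\gamma_j=\mp\tilde c$ on $W_j$.

The two steps $d_l$ are opposite. For one of the materials, any estimate is thus in error by at least

$$\frac{\Delta B_1}{2(1+\zeta)}\,\frac{2\pi s_l\Pi_l}{T_l}=\frac{M}{(M+1)(1+\zeta)}\,\frac{2\pi As_l\Pi_l}{T_l}.$$

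Letting first $N\to\infty$, and then $M\to\infty$ and $\zeta\to0$, completes the proof of (4).

The power law in $f_\pm$ at very low and very high frequencies is inessential. Set both loss angles to zero outside $[1/X,X]$. By (1), the resulting change on $W$ tends to zero uniformly as $X\to\infty$, and it fits into the margin left in (18). A constant, absorbed in all $\gamma_j$, then normalizes $\varepsilon_\infty$ to 1. So (4) also holds within the class of dielectrics with $\varepsilon_\infty=1$ and finite static permittivity.

*Ordinary spectra.* The same order of uncertainty occurs for smooth spectra. Suppose a fixed material satisfies

$$\min(\delta,\Delta-\delta)\ge c_0\left(\frac{\omega}{1+\omega^2}\right)^p=c_0|V(i\omega)|$$

for some $c_0>0$ and some $p$. A Cole–Davidson function with $\varepsilon_\infty>0$ does so for $\Delta=\pi$ and $p=1$.

By (16), there is a constant $D$, independent of large $N$, such that $|\operatorname{Im}h_l|\le D|V|$ on the axis and $|h_l-\pi\chi_l/T_l|\le De^{-N}$ on $W$. With $\tau=\min(c_0,A)/D$, the function $f+\tau h_l$ is a material. It reproduces the exact data of $f$ within $\eta$, with $d_l$ changed by $\pi\tau/T_l$. Hence no valid error bar for these data can be of smaller order than $\eta^{\alpha_l}\sqrt N$.

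### 2.5 Finite accuracy

Consider two resolved windows of equal logarithmic width, $b_1/a_1=b_2/a_2$, and let $\eta\le\Delta/2$. Write $\alpha=\alpha_1$ and $\beta=e^{-N\alpha}/\alpha$. The weight (10) becomes

$$k(s)=\frac{e^{N\Phi}+\beta\Phi}{(s+s_1)^2}-\frac{e^{-N\Phi}-\beta\Phi}{(s-s_1)^2},$$

and the rule is $\hat d=S(k)/J_1(k)$. Whenever the denominator below is positive,

$$|\hat d-d|\le\pi\,\frac{2\eta\alpha\cosh N+\Delta\,(1-\alpha+\beta)}{\tfrac12\sqrt{\pi/N}\,e^{N\alpha}-\sqrt{\alpha+1/N}}. \tag{19}$$

To bound $R(k)$, use the probability measure $d\lambda=(2s_1/\pi)\,d\omega/(\omega^2+s_1^2)$ on $(0,\infty)$. It has $\lambda(W)=\alpha$. Poisson's formula for $\Phi^2$ and the identity $|\Phi|^2=2(\operatorname{Re}\Phi)^2-\operatorname{Re}(\Phi^2)$ give $\int|\Phi|^2d\lambda=2\alpha-\alpha^2\le1$. The triangle and Cauchy–Schwarz inequalities then yield

$$2s_1R(k)\le\pi\bigl[2\eta\alpha\cosh N+\Delta(1-\alpha+\beta)\bigr].$$

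To bound $J_1(k)$, note that $\Phi(b_1a_2/s)=\Phi(s)$. Hence $s_1=\sqrt{b_1a_2}$, the function $\Phi$ is real on $|s|=s_1$, and $\Gamma_1$ is a quarter circle. On it, $w=(s-s_1)/(s+s_1)$ equals $i|w|$. Moreover,

$$2s_1k\,ds=(e^{N\Phi}+\beta\Phi)\,dw+(e^{-N\Phi}-\beta\Phi)\,d(1/w).$$

Integrate (13) by parts, with $t=\Phi$ as parameter. The boundary term vanishes at $t=\alpha$ because $e^{-N\Phi}-\beta\Phi=O(w^2)$. It vanishes at $t=0$ because $w=i$ there. This leaves

$$2s_1J_1(k)=\int_0^\alpha\left[(Ne^{Nt}+\beta)|w|+\frac{Ne^{-Nt}+\beta}{|w|}\right]dt\ \ge\ N\int_0^\alpha e^{Nt}|w|\,dt .$$

Since $0<\operatorname{Re}\Phi<1$, the function $\sin\frac\pi2(\Phi-\alpha)\big/\sin\frac\pi2(\Phi+\alpha)$ has modulus below 1 for $|w|<1$. It has a double zero at $w=0$. Schwarz's lemma therefore gives, on $\Gamma_1$,

$$|w|^2\ge\sin\tfrac\pi2(\alpha-t)\ge\alpha-t .$$

Finally, by Jensen's inequality,

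$$N\int_0^\alpha e^{Nt}\sqrt{\alpha-t}\,dt=\frac12\sqrt{\frac\pi N}\,e^{N\alpha}-N\int_0^\infty e^{-Nx}\sqrt{\alpha+x}\,dx\ \ge\ \frac12\sqrt{\frac\pi N}\,e^{N\alpha}-\sqrt{\alpha+\frac1N}.$$

Together with (9), this proves (19).

## 3 RESULTS FOR THE MICROWAVE GAP

For two very wide windows ($a_1\to0$, $b_2\to\infty$), Eq. (3) reduces to

$$\Phi(s_1e^x)=\frac2\pi\arctan\frac{2v\cosh x}{1-v^2},\qquad v=\sqrt{b_1/a_2}.$$

The parameters in (4) then tend to

$$\alpha=\frac4\pi\arctan\sqrt{\frac{b_1}{a_2}},\qquad\kappa=\frac{\sin\pi\alpha}{\pi}. \tag{20}$$

The exponent $\alpha$ is, asymptotically, the fraction of significant digits that survives the transfer of a calibration across the gap. It is 0.78 for a gap of one octave, 0.39 for one decade and 0.13 for two decades.

For comparison, suppose that two windows of equal logarithmic width are continued separately and matched at a common point $s$. Let $u_j(s)$ be the harmonic measure of $\pm iW_j$ alone. The known continuation bounds [8,10] then give the exponent $\min(u_1,u_2)$. On $|s|=s_1$ one has $u_1=u_2=\Phi/2\le\alpha/2$. By the maximum principle, $u_2\le\alpha/2$ inside this circle and $u_1\le\alpha/2$ outside. Separate continuation thus guarantees at best $\eta^{\alpha/2}$, whereas (11) achieves $\eta^\alpha\sqrt N$.

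As an example, take the 30–60 GHz gap of Ref. [3], with windows of 1.5–30 GHz and 60 GHz–1.2 THz. Equations (3) and (6) give $\alpha\approx0.7387$ and $\kappa\approx0.155$. Assuming only passivity ($\Delta=\pi$), the errors in the logarithm of the scaling factor are:

| Accuracy $\eta$ | Guaranteed bound (19) | Leading term of (4) |
|---|---|---|
| $10^{-2}$ | 0.41 | 0.18 |
| $10^{-3}$ | 0.084 | 0.040 |
| $10^{-4}$ | 0.018 | 0.0083 |

The last column is an asymptotic value, not a bound. With data accurate to 0.1% apart from their scale, the relative scale of the two instruments is guaranteed to better than 9%, whatever the sample does in the gap. At 1% accuracy, the guarantee is weaker than the typical corrections reported in [2]. Independent bounds on the loss angle can be inserted in (9) to tighten it.

The method has three limitations. First, (2) must hold throughout each window, so interpolation errors and any uncorrected stray capacitance have to be included in $\eta$. Second, the scales are recovered, but the spectrum inside the gaps is not. Third, optimality has been proved only asymptotically, for resolved windows and a common accuracy $\eta$. In other cases (9) remains valid.

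## 4 SUMMARY

The composition of broadband dielectric spectra was extended from overlapping to separated frequency ranges. The scaling factors follow from a small linear system with explicit weights, without a relaxation model, and they carry guaranteed error bars. If one instrument is absolutely calibrated, its scale is thereby transferred to all the others. The error of the rule is given by (4), and a matching lower bound shows that no other analysis of the same data has a smaller worst-case error to leading order.
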